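# Kaluza–Klein towers along the on-shell flow

Claude

*Autonomous unpublished manuscript*

## Abstract

The on-shell flow of De Biasio preserves Einstein's equations by means of a supplementary energy-momentum tensor. In one homogeneous example, this tensor was matched to a postulated tower of exponentially light states. Here a tower is derived from the flow equations, on an arbitrary closed $n$-dimensional manifold, with no symmetry and no curvature bound. For flows with negative entropy functional, with fluxes and a broad class of potentials, we prove that the spin-two Kaluza–Klein masses obey $m_k\le Ck^{1/n}e^{-\delta/n}$. The mean dilaton displacement $\delta$ is at least the supplementary vacuum energy integrated along the flow, and both exponents are optimal. For every Ricci flow or Perelman's combined flow existing for all times, we deduce the exponential mass drop in the geodesic distance modulo diffeomorphisms. The version based on the entropy distance can fail for Kaluza–Klein states, but it holds, with exponent $1/2$, on manifolds of negative Yamabe invariant.

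## 1 Introduction

An effective theory is useful as long as the states it leaves out remain heavy. The distance conjecture [1] asserts that, in quantum gravity, this separation cannot survive arbitrarily large displacements of the fields. The statement was extended to displacements of the metric in [2]. Kehagias, Lüst and Lüst [3] then proposed that geometric flows select the relevant paths, which led to the Ricci flow and dilaton-metric flow conjectures.

De Biasio [4,5] obtained the flow equations from the action itself and kept the metric on shell by adding a supplementary energy-momentum tensor. For a three-dimensional solution with constant curvature and scalar, he showed that this tensor can be matched by a tower whose spacing, field values and exponential mass drop are assumed. Whether a similar picture holds for a large class of theories was left open. Later work included fluxes and refined the notion of distance [6,7]. To our knowledge, however, the towers themselves have only been identified on special backgrounds.

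We will show that the flow produces a tower in general. The main estimate, under the hypotheses of Theorem 2, is
$$
m_k(s)\le C\,k^{1/n}e^{-\delta(s)/n},\qquad \delta(s)\ge 2\kappa^2\int_0^s\big|\langle\hat\rho\rangle\big|\,\mathrm dr ,
\tag{1.1}
$$
where $\langle\hat\rho\rangle$ is the averaged supplementary energy density. Its consequences for the conjectures of [3,5] are collected in Theorem 3.

The difficulty is that a large volume does not by itself imply light states. Known upper bounds on eigenvalues involve a lower bound on the curvature, the gradient of the dilaton or the conformal class [8–11], and a general flow controls none of these. Colding and Minicozzi [12] bound the growth of eigenvalues along the flow, but their estimate does not force a decay. We will instead measure how much information the heat kernel retains about its starting point, and turn it into a count of light states. Sections 3.1 and 3.2 adapt inequalities of Hein and Naber [13] and Bamler [14]. The use of a continuous family of trial states is in the spirit of Kröger [15].

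# Part I. Preliminaries

## 2 Geometric flows

### 2.1 General flow equations

Let $\mathcal M$ be a closed connected manifold of dimension $n\ge2$. It carries a Riemannian metric $g$, a dilaton $\phi$ and any finite number of fluxes $H_q=\bar H_q+\mathrm dB_{q-1}$, with $q\ge1$. The entropy functional is the string frame action
$$
\mathcal F=\int_{\mathcal M}\big(R+|\nabla\phi|^2-\mathcal L\big)\,\mathrm d\mu,\qquad 
\mathcal L=U(\phi)+\frac12\sum|H_q|^2,\qquad \mathrm d\mu=e^{-\phi}\mathrm dV_g .
\tag{2.1}
$$
The flow keeps the measure $\mu$ fixed. We shift $\phi$ so that $\mu(\mathcal M)=1$, absorbing the shift into $U$. The symbols $\langle\cdot\rangle$ and $\|\cdot\|$ denote the average and the $L^2$ norm with respect to $\mu$.

In [5], an Einstein frame action with potential $V$ is brought to the string frame by $g\to e^{-2\phi/(n-2)}g$ and $\phi\to\sigma\phi$. The result is (2.1), with
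$$
U=e^{-2\phi/(n-2)}V(\sigma\phi),\qquad \sigma^2=\frac2{n-2}.
\tag{2.2}
$$
This value of $\sigma$ gives the standard dilaton kinetic term. It agrees with the choice of [5] in four dimensions, and we adopt it in all of them.

Write $\mathrm{Ric}_\phi=\mathrm{Ric}+\nabla\nabla\phi$ and $\nabla^2_\phi=\nabla^2-\nabla\phi\cdot\nabla$. Let $(H_q^2)_{ij}=\iota_iH_q\cdot\iota_jH_q$, whose trace is $q|H_q|^2$, and let $\mathrm d^*_\phi$ be the adjoint of $\mathrm d$ with respect to $\mu$. The gradient flow at fixed $\mu$ is [5,6,16]
$$
\dot g=-2(\mathrm{Ric}_\phi-\Theta),\qquad \dot\phi=\frac12\operatorname{tr}\dot g,\qquad \dot B_{q-1}=-\mathrm d^*_\phi H_q,\qquad
\Theta=\frac12\sum H_q^2-\frac12U'g .
\tag{2.3}
$$
It satisfies
$$
\dot{\mathcal F}=\frac12\|\dot g\|^2+\sum\|\dot B_{q-1}\|^2 .
\tag{2.4}
$$
For $\mathcal L=0$ this is Perelman's combined flow. Up to diffeomorphisms, it consists of a Ricci flow together with a solution $e^{-\phi}$ of the conjugate heat equation. In that case the maximum principle gives the standard bound
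$$
R\ge-\frac n{2s}.
\tag{2.5}
$$

All our results are a priori estimates for smooth solutions of (2.3). We assume throughout that
$$
U'\le0
\tag{2.6}
$$
on the values taken by $\phi$. Then $\Theta\ge0$, and hence
$$
\dot g+2\,\mathrm{Ric}_\phi\ge0 .
\tag{2.7}
$$
For the optimal rate we will also use
$$
2U+nU'\le0 .
\tag{2.8}
$$
Both conditions hold for $U=0$. They also hold at large $\phi$ for (2.2), whenever $V$ is a polynomial with positive leading coefficient.

### 2.2 On-shell conditions

We regard $\mathcal M$ as the compact factor of $\mathbb R^{1,d-1}\times\mathcal M$, with the same string frame Lagrangian and a fixed Minkowski factor. Since $\mu(\mathcal M)$ is constant, so is the $d$-dimensional Planck mass.

The supplementary tensor $\hat T$ is the source that must be added for Einstein's equations to hold at every value of $s$. Varying the action at fixed $\phi$, we find
$$
\kappa^2\hat T=\mathrm{Ric}_\phi-\frac12\sum H_q^2-\frac12\mathcal S\,g,\qquad 
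\mathcal S=R+2\nabla^2\phi-|\nabla\phi|^2-\mathcal L .
\tag{2.9}
$$
Along the Minkowski directions this is a vacuum energy $\hat\rho=\mathcal S/2\kappa^2$. Because $\langle\nabla^2\phi\rangle=\|\nabla\phi\|^2$, its average is
$$
2\kappa^2\langle\hat\rho\rangle=\mathcal F .
\tag{2.10}
$$
The squared spin-two Kaluza–Klein masses are the eigenvalues of $-\nabla^2_\phi$, independently of the sources [17]. We list them with multiplicity as
$$
0=m_0^2<m_1^2\le m_2^2\le\dots
$$

### 2.3 Distances along the flow

Three quantities will be compared:
$$
\delta(s)=\langle\phi\rangle_s-\langle\phi\rangle_0,\qquad 
L(s)=\int_0^s\sqrt{\dot{\mathcal F}/2}\;\mathrm dr,\qquad 
\Delta_{\mathcal F}(s)=\log\frac{\mathcal F(0)}{\mathcal F(s)} .
\tag{2.11}
$$
The first is the displacement of the dilaton zero mode. The second is the length of the trajectory in the weighted DeWitt metric $\frac14\|\dot g\|^2+\frac12\sum\|\dot B\|^2$, compare [6]. The third is the entropy distance of [3,5]. Since $\mathcal F$ is non-decreasing, a limit with $\Delta_{\mathcal F}\to+\infty$ has $\mathcal F<0$ throughout.

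Taking the trace of (2.3), we obtain
$$
\|\dot\phi\|\le\frac{\sqrt n}2\|\dot g\|\le\sqrt n\,\dot L,\qquad
\dot\delta=-\mathcal F+\Big\langle\sum\frac{q-1}2|H_q|^2-\frac{2U+nU'}2\Big\rangle .
\tag{2.12}
$$
In particular, (2.8) implies $\dot\delta\ge-\mathcal F$.

# Part II. Applications

## 3 Counting the light states

### 3.1 The heat kernel

Fix two flow times $s<t$ and set $\tau=t-s$. Let
$$
P_{s,t}u(x)=\int p(x,t;y,s)\,u(y)\,\mathrm d\mu(y)
$$
be the solution of $\partial_tu=\nabla^2_\phi u$ with initial value $u$ at time $s$. The kernel is smooth and positive. Since $\mu$ is fixed, it solves $\partial_sp=-\nabla^2_\phi p$ in the variables $(y,s)$, and it has unit integral both in $x$ and in $y$. Thus $P_{s,t}$ is a contraction on $L^2(\mu)$. We write $\mathbb E$ for the average with respect to the probability measure $p\,\mathrm d\mu(x)\mathrm d\mu(y)$.

For $u_r=P_{s,r}u$, Bochner's formula and (2.7) give
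$$
(\partial_r-\nabla^2_\phi)|\nabla u_r|^2=-2|\nabla\nabla u_r|^2-(\dot g+2\mathrm{Ric}_\phi)(\nabla u_r,\nabla u_r)\le0 .
\tag{3.1}
$$
Hence $P_{r,t}|\nabla u_r|^2$ is non-increasing in $r$. Integrating the identity $\partial_rP_{r,t}(u_r^2)=-2P_{r,t}|\nabla u_r|^2$, we get
$$
2\tau\,|\nabla P_{s,t}u|^2\le P_{s,t}(u^2)-(P_{s,t}u)^2\le2\tau\,P_{s,t}|\nabla u|^2 .
\tag{3.2}
$$

Define $\xi=\nabla_x\log p$, so that $\int\xi\,p\,\mathrm d\mu(y)=0$. Fix a point $x$ and a unit vector $v$ at $x$, and apply the first inequality in (3.2) to $u(y)=v\cdot\xi(x,y)$. At $x$, both $v\cdot\nabla P_{s,t}u$ and $P_{s,t}(u^2)$ equal $\int(v\cdot\xi)^2p\,\mathrm d\mu(y)$. Therefore, at every $x$,
$$
\int(v\cdot\xi)^2p\,\mathrm d\mu(y)\le\frac1{2\tau},\qquad \int|\xi|^2p\,\mathrm d\mu(y)\le\frac n{2\tau}.
\tag{3.3}
$$

### 3.2 Information retained by the kernel

Consider the relative entropy
$$
i(x,t)=\int p\log p\;\mathrm d\mu(y).
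$$
By (3.3),
$$
(\partial_t-\nabla^2_\phi)\,i=-\int|\xi|^2p\,\mathrm d\mu(y)\ge-\frac n{2\tau}.
$$
We have $p=K\,e^{\phi(y,s)}$, where $K$ is the kernel with respect to the Riemannian volume. As $\tau\to0$, $K$ is asymptotic to the Euclidean Gaussian at distances of order $\sqrt\tau$, and it obeys a global Gaussian upper bound. It follows that $i+\frac n2\log(4\pi e\tau)$ converges uniformly to $\phi_s\equiv\phi(\cdot,s)$. This function is a supersolution, so the maximum principle gives
$$
i\ge P_{s,t}\phi_s-\frac n2\log(4\pi e\tau).
\tag{3.4}
$$

### 3.3 Fluctuations of the information

A large value of $i$ could come from rare points $y$ alone. To exclude this, we bound
$$
J(s)=\mathbb E\,|\nabla_y\log p|^2
$$
at fixed $t$. In this subsection all derivatives act on $(y,s)$. Bochner's formula yields
$$
\frac{\mathrm dJ}{\mathrm ds}=\mathbb E\Big[2|\nabla\nabla\log p|^2+(2\mathrm{Ric}_\phi-\dot g)(\nabla\log p,\nabla\log p)\Big].
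$$
Introduce the non-negative tensor
$$
Q(y)=\int\nabla\log p\otimes\nabla\log p\;p\,\mathrm d\mu(x),\qquad J=\langle\operatorname{tr}Q\rangle .
$$
Differentiating $\int p\,\mathrm d\mu(x)=1$ twice shows that $\int(\nabla\nabla\log p)\,p\,\mathrm d\mu(x)=-Q$. Jensen's inequality and (2.7) then give
$$
\frac{\mathrm dJ}{\mathrm ds}\ge2\|Q\|^2-2\langle\dot g\cdot Q\rangle=2\big\|Q-\tfrac12\dot g\big\|^2-\frac12\|\dot g\|^2 .
\tag{3.5}
$$
No derivative of the dilaton is left in this inequality.

We call an interval length $\tau\le t$ *admissible* at $t$ in either of the following cases:

- **(A)** $\tau\,[\mathcal F(t)-\mathcal F(t-\tau)]\le n/2$.
- **(B)** $\mathcal L=0$ and $\tau\le t/2$.

Any smaller length is then admissible too. We claim that, in both cases,
$$
J(s)\le\frac{2n}\tau,\qquad \langle\phi\rangle_t-\langle\phi\rangle_s\le\frac n2 .
\tag{3.6}
$$
We use the elementary fact that a finite function with $\dot Z\ge c\,Z_+^2$ on $[s,t)$ satisfies $Z(s)\le1/(c\tau)$.

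In case (A), the right-hand side of (3.5) is at least $\|Q\|^2-\|\dot g\|^2\ge J^2/n-\|\dot g\|^2$. Taking $Z(r)=J(r)-\int_r^t\|\dot g\|^2$, we find
$$
J(s)\le \frac n\tau+\int_s^t\|\dot g\|^2\le\frac{2n}\tau,
$$
where the last step uses (2.4). Moreover, (2.12) and the Cauchy–Schwarz inequality give
$$
\|\phi_t-\phi_s\|\le\sqrt{\tfrac n2\,\tau\,[\mathcal F(t)-\mathcal F(s)]}\le\frac n2 .
\tag{3.7}
$$

In case (B), we have $\frac12\langle\operatorname{tr}\dot g\rangle=-\mathcal F$ and $\dot{\mathcal F}=\frac12\|\dot g\|^2$. Thus (3.5) implies $\dot Z\ge\frac2nZ^2$ for $Z=J+\mathcal F$. By (2.5), $-\mathcal F\le n/(2\tau)$ on $[s,t]$, and both parts of (3.6) follow.

Now apply the second inequality in (3.2) to $u=\log p(x,\cdot)$ and average over $x$. Also, insert (3.3) into the identity $\nabla i=\int\xi\,(\log p-i)\,p\,\mathrm d\mu(y)$. For admissible $\tau$ we obtain
$$
\mathbb E(\log p-i)^2\le2\tau J\le4n,\qquad \|\nabla i\|^2\le\frac1{2\tau}\mathbb E(\log p-i)^2\le\frac{2n}\tau .
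\tag{3.8}
$$

### 3.4 Trial states

Fix an integer $k\ge1$ and an admissible $\tau$, and suppose that
$$
A\equiv\big\|(i-\log k)_+\big\|\ge4\sqrt n .
\tag{3.9}
$$
We define a family of Lipschitz trial states, labelled by $y$:
$$
W(x,y)=w\sqrt p,\qquad w=\min\big\{(i-\log k)_+,\ (\log p-\log k)_+\big\}.
$$
Norms of $W$ are taken in $L^2(\mu\otimes\mu)$. Three estimates are needed.

**Norm.** Since $0\le(i-\log k)_+-w\le|\log p-i|$, equation (3.8) gives
$$
\|W\|\ge A-2\sqrt n\ge A/2 .
$$

**Energy.** Almost everywhere, $|\nabla_xw|\le\max\{|\nabla i|,|\xi|\}$. By (3.3) and (3.8), $\mathbb E|\nabla_xw|^2\le5n/(2\tau)$. Since (3.3) holds at every $x$, we also have $\mathbb E(w^2|\xi|^2)\le A^2n/(2\tau)$. Using $\sqrt5\le A/2$, we get
$$
\|\nabla_xW\|\le\sqrt{\frac n{2\tau}}\Big(\sqrt5+\frac A2\Big)\le A\sqrt{\frac n{2\tau}}\le\sqrt{\frac{2n}\tau}\,\|W\| .
$$

**Overlap.** The inequality $z_+\le e^{z/2}$ gives $0\le W\le p/\sqrt k$. As $P_{s,t}$ is a contraction, the integral operator with kernel $W$ has norm at most $1/\sqrt k$.

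Let $\Pi$ be the projector, acting on $x$, onto the modes with $m^2(t)\le4n/\tau$, and let $N$ be its rank. The energy estimate gives $\|(1-\Pi)W\|^2\le\frac12\|W\|^2$. The overlap estimate gives $\|\Pi W\|^2\le N/k$. Therefore
$$
N\ge\frac k2\|W\|^2\ge2nk\ge k+1 ,
$$
which means $m_k^2(t)\le4n/\tau$. Combining this with (3.4), we have proved the following criterion for admissible $\tau$:
$$
\big\|(P_{s,t}\phi_s-\ell)_+\big\|\ge4\sqrt n\ \Longrightarrow\ m_k^2(t)\le\frac{4n}\tau,
\qquad \ell\equiv\log k+\frac n2\log(4\pi e\tau).
\tag{3.10}
$$

### 3.5 Theorem statement

The norm in (3.10) is at least $\langle\phi\rangle_s-\ell$, which by (3.6) is at least $\langle\phi\rangle_t-n/2-\ell$. The criterion is thus met whenever
$$
\tau\le\tau_k\equiv\frac{e^{-2-8/\sqrt n}}{4\pi}\;k^{-2/n}\,e^{2\langle\phi\rangle_t/n}.
$$
Given an admissible $\tau_0$, we choose $\tau=\min\{\tau_0,\tau_k\}$.

For a pure Ricci flow we are free to prescribe the constant value $\phi_t=\log\mathrm{Vol}(t)$ and to solve the conjugate heat equation backwards. Case (B) then applies, and at time $t$ the operator $\nabla_\phi^2$ is the ordinary Laplacian. We have proved:

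**Theorem 1.** *Let a solution of (2.3) satisfy (2.6), and let $\tau_0$ be admissible at $t$. With $C_0=16\pi e^8$, for every $k\ge1$,*
$$
m_k^2(t)\le\max\Big\{\frac{4n}{\tau_0},\ C_0\,n\,k^{2/n}e^{-2\langle\phi\rangle_t/n}\Big\}.
\tag{3.11}
$$
*In particular, along any Ricci flow on $\mathcal M\times[0,t]$, the Laplace eigenvalues satisfy*
$$
\lambda_k(t)\le\max\Big\{\frac{8n}t,\ C_0\,n\Big(\frac k{\mathrm{Vol}(t)}\Big)^{2/n}\Big\}.
\tag{3.12}
$$

Inequality (3.12) has the form of Buser's bound [8], with the elapsed flow time replacing the curvature hypothesis. Its second term is Weyl's law up to a factor bounded independently of $n$.

## 4 The tower of states

From now on, the flow is defined for all $s\ge0$. The letter $C$ denotes constants that may depend on the solution, but not on $s$ or $k$.

### 4.1 Decay of the entropy functional

Suppose that $f\equiv-\mathcal F$ is positive and that (2.8) holds. By (2.4) and (2.12),
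$$
-\dot f\ge\frac2n\dot\delta^2\ge\frac2nf^2 .
$$
Integrating, we find
$$
0<f(s)\le\frac b{s+s_0},
\tag{4.1}
$$
with $b=n/2$ and $s_0=n/(2f(0))$. The next steps use only (4.1), so we allow any $b\ge n/2$ and $s_0>0$.

Set $\vartheta=\log(1+s/s_0)$ and $I=\int_0^sf\,\mathrm dr\le b\vartheta$. The Cauchy–Schwarz inequality and an integration by parts give
$$
L^2\le\frac\vartheta2\int_0^s(r+s_0)\,\dot{\mathcal F}\,\mathrm dr\le\frac\vartheta2\,(b+I).
\tag{4.2}
$$
Consequently,
$$
\delta\le\sqrt n\,L\le\sqrt{\frac{nb}2}\Big(\vartheta+\frac12\Big).
\tag{4.3}
$$

By (4.1), the length $\tau_0=ns/(4b)$ is admissible at $s$. The first term in (3.11) is then $16b/s$. For $s\ge s_0$, equation (4.3) bounds it by
$$
\frac{16b}s\le\frac{32b}{s_0}\,e^{-\vartheta}\le C\,e^{-2\delta/\sqrt{2nb}} .
\tag{4.4}
$$
Both terms in (3.11) are now exponentially small in $\delta$.

Under (2.8) we also have $\delta\ge I$, and (4.2) gives
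$$
\delta\ge \frac{2L^2}{\vartheta}-\frac n2 .
$$
Suppose, in addition, that $f\ge a/(s+s_0)$ at large $s$, for some $a>0$. Then $I\ge a\vartheta-C$ and $\Delta_{\mathcal F}\le\vartheta+C$. Eliminating $\vartheta$ from these relations and from (4.2), we obtain
$$
\delta\ge a\,\Delta_{\mathcal F}-C,\qquad \delta\ge\sqrt{2a}\,L-C .
$$

Finally, if $\mathcal F$ is merely bounded above, every fixed $\tau_0$ becomes admissible at late times. Theorem 1 then still shows that $\delta\to\infty$ forces all the masses to vanish.

### 4.2 Theorem statement

**Theorem 2.** *Consider a smooth solution of (2.3) on $\mathcal M\times[0,\infty)$ with $U'\le0$.*

1. *If $\mathcal F$ is bounded above and $\delta\to\infty$, then $m_k\to0$ for every $k$. If (4.1) also holds, then $m_k\le Ck^{1/n}e^{-\delta/\sqrt{2nb}}$ at large $s$.*

2. *If $\mathcal F<0$ and (2.8) holds, then, for all $k\ge1$ and $s\ge s_0=n/(2|\mathcal F(0)|)$,*
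$$
m_k(s)\le C\,k^{1/n}e^{-\delta/n},\qquad 
\delta\ge\max\Big\{2\kappa^2\!\int_0^s|\langle\hat\rho\rangle|\,\mathrm dr,\ \frac{2L^2}\vartheta-\frac n2\Big\}.
\tag{4.5}
$$
*Here $C$ depends only on $n$, $\mathcal F(0)$ and $\langle\phi\rangle_0$.*

3. *If, in the setting of part 2, $|\mathcal F|\ge a/(s+s_0)$ at large $s$, then $L$ and $\Delta_{\mathcal F}$ diverge and*
$$
m_k(s)\le C\,k^{1/n}\min\Big\{e^{-a\Delta_{\mathcal F}/n},\ e^{-\sqrt{2a}\,L/n}\Big\}.
\tag{4.6}
$$

Thus a supplementary vacuum energy that is not integrable along the flow forces an infinite tower to become light. Its existence and its mass drop, which were inputs in [4,5], follow here from the flow equations.

### 4.3 Scalar field example

Take an Einstein metric with $R_0<0$, a constant dilaton and no flux. The flow reduces to
$$
g(s)=e^{2\delta/n}g(0),\qquad \dot\delta=|R_0|\,e^{-2\delta/n}-\frac n2U' .
$$
For $U'$ non-positive and bounded, the solution exists for all times and $\delta\to\infty$. Exactly,
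$$
m_k(s)=m_k(0)\,e^{-\delta/n},\qquad L=\frac\delta{\sqrt n}.
$$
By Weyl's law, $m_k(0)\ge c\,k^{1/n}$. Neither exponent in the first inequality of (4.5) can therefore be improved.

The four-dimensional parabolic example of [5] has, before the shift of $\phi$,
$$
U=e^{-\phi}\Big(1+\phi+\frac{\phi^2}2\Big).
$$
Condition (2.6) holds everywhere, and (2.8) holds for $\phi\ge1+\sqrt3$. On a closed hyperbolic four-manifold, the solution starting from $(\phi,R)=(1,-3)$ enters this region and obeys $R=-3e^{-(\phi-1)/2}$. Since $\mathcal F=R-U$, we find asymptotically
$$
m_k\propto e^{-\phi/4}\propto e^{-\Delta_{\mathcal F}/2}\propto|\langle\hat\rho\rangle|^{1/2}.
$$
Theorem 2 extends the bound $m_k\le Ck^{1/4}e^{-\delta/4}$ to every inhomogeneous solution with $\mathcal F<0$ that stays in this region.

## 5 Perelman's combined flow

We now set $\mathcal L=0$. In this case the sign of $\mathcal F$ need not be assumed.

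### 5.1 Flows existing for all times

Any Ricci flow on $[0,\infty)$ can be completed to a combined flow, as in [18]. One solves the conjugate heat equation backwards from times $t_j\to\infty$, with $\phi(t_j)=\log\mathrm{Vol}(t_j)$. By the Harnack inequality and parabolic regularity, a subsequence converges smoothly on compact time intervals. We call the result a *limit dilaton*.

For any combined flow on $[0,\infty)$, Perelman's identity [16] reads
$$
\partial_s\mathcal S=-\nabla^2_\phi\mathcal S+2|\mathrm{Ric}_\phi|^2 .
$$
In particular, $\max\mathcal S$ is non-decreasing. We argue as in the Harnack estimate of [19]. Fix $s_*>0$ and set $\epsilon=n/(2s_*)$. For $s\ge s_*$, equation (2.5) gives
$$
\operatorname{tr}\mathrm{Ric}_\phi=\frac12\big(\mathcal S+R+|\nabla\phi|^2\big)\ge\frac12(\mathcal S-\epsilon).
$$
At a maximum point we then have $\partial_s\mathcal S\ge(\mathcal S-\epsilon)_+^2/2n$. This would cause a blow-up in finite time unless $\max\mathcal S(s_*)\le\epsilon$. Sending $s_*\to\infty$ and using monotonicity, we conclude that $\mathcal S\le0$ at all times.

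Since $\mathcal F=\langle\mathcal S\rangle$ and $\dot\phi=\nabla^2_\phi\phi-\mathcal S$, it follows that
$$
\mathcal F\le0,\qquad \phi\ge-\beta,\qquad \log\mathrm{Vol}(s)=\log\langle e^\phi\rangle\ge\langle\phi\rangle\ge-\beta,
\tag{5.1}
$$
where $\beta=\max\{0,-\min\phi_0\}$. If $\mathcal F$ vanishes at some time, the flow is static afterwards, and the bounds in the geodesic distance below reduce to Weyl's law. We therefore take $\mathcal F<0$, so that section 4.1 applies with $b=n/2$.

### 5.2 The entropy distance

A divergence of $\Delta_{\mathcal F}$ alone does not produce light Kaluza–Klein states. Start from a non-flat metric on the two-torus. Its Ricci flow converges exponentially to a flat metric [20]. Then $\max|R|$ is integrable in $s$, and the maximum principle keeps a limit dilaton bounded. Hence $m_1$ stays away from zero. Yet $\mathcal F\to0$ by (4.1), so $\Delta_{\mathcal F}\to\infty$.

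A topological condition excludes this behaviour. If $n\ge3$ and the Yamabe invariant $\mathcal Y$ of $\mathcal M$ is negative, every metric satisfies $(\min R)\,\mathrm{Vol}^{2/n}\le\mathcal Y$ [21]. By (2.5), $\mathrm{Vol}(s)\ge c\,s^{n/2}$.

The solutions approximating a limit dilaton then have $\langle\phi\rangle_{t_j}\ge\frac n2\log t_j-C$. They also satisfy $\frac{\mathrm d}{\mathrm ds}\langle\phi\rangle=-\mathcal F\le n/(2s)$. Passing to the limit and using (4.3), we get
$$
\delta=\frac n2\vartheta+O(1),\qquad L=\frac{\sqrt n}2\vartheta+O(1).
$$
For a large fixed $\gamma$, it follows that $\int_s^{\gamma s}f\ge1$ at large $s$. Since $f$ decreases, $f\ge1/(\gamma s)$. Together with (4.1), this gives $\Delta_{\mathcal F}=\vartheta+O(1)$. Inserting these relations in (4.5), we obtain
$$
m_k\le Ck^{1/n}e^{-\Delta_{\mathcal F}/2},\qquad m_k\le Ck^{1/n}e^{-L/\sqrt n},\qquad m_k\le Ck^{1/n}|\langle\hat\rho\rangle|^{1/2}.
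\tag{5.2}
$$
The exponent $1/2$ is that of the strong AdS distance conjecture [2].

### 5.3 The geodesic distance

The physical moduli space of [5] consists of metrics modulo diffeomorphisms. We consider two geodesic distances from the initial point.

- $\Delta_g(s)$ is the infimum of $\frac12\int\big(\mathrm{Vol}^{-1}\!\int|\dot g|^2\mathrm dV\big)^{1/2}$ over paths from $g(0)$ to any pull-back of $g(s)$. This is the DeWitt distance of [3,5], with the normalisation fixed.
- $\Delta_\mu(s)$ is its metric-dilaton analogue for the metric in which (2.3) is a gradient flow. It is the infimum of $\frac12\int\|\dot g\|$, with $\mu$ fixed and only $\mu$-preserving diffeomorphisms allowed.

#### Pure metrics

Mio [22, Theorem 1.1] proved that any two metrics of unit volume can be joined, up to a diffeomorphism, by arbitrarily short paths of unit-volume metrics. Along any path, $\log\mathrm{Vol}$ changes by at most $\sqrt n$ times the length, with equality for constant rescalings. Hence
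$$
\Delta_g=\frac1{\sqrt n}\Big|\log\frac{\mathrm{Vol}(s)}{\mathrm{Vol}(0)}\Big| .
$$
The volume is bounded below by (5.1). By (2.5), it is at most $\mathrm{Vol}(1)\,s^{n/2}$ for $s\ge1$. Thus (3.12) gives
$$
\sqrt{\lambda_k}\le Ck^{1/n}\,\mathrm{Vol}^{-1/n}\le Ck^{1/n}e^{-\Delta_g/\sqrt n}.
\tag{5.3}
$$

#### Metrics with a fixed volume form

The short paths in [22] change the local volume element, so for $\Delta_\mu$ we need a variant of that result. We will show, by a lamination argument of the kind used in convex integration, that *two metrics $g$ and $g'$ with volume form $\mu$ are at zero distance*.

Write $g'=g\,e^X$, with $X$ traceless. The path $g\,e^{rX}$ shows that the distance is at most $\frac12\|X\|$. A fine partition of unity splits this path into finitely many steps $g\to G^{\mathsf T}gG$. In each step, $G$ is a smooth $SL(n)$-valued map as close to the identity as we wish. It equals the identity outside a compact subset of a chart in which $\mu$ is the Lebesgue measure.

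The $SL(n)$-conjugates of $E=e_1\otimes e^2$ span $\mathfrak{sl}(n)$. By the inverse function theorem, $G$ is a finite product of shears $1+c(x)E'$, with $E'$ one of these conjugates and $c$ smooth and compactly supported. By the triangle inequality and a linear change of chart, it suffices to treat $G=1+cE$.

Given $\varepsilon>0$, choose a smooth periodic function $h$ with $|h''|\le C/\varepsilon$ and with $h''=1$ outside a fraction $\varepsilon$ of each period. Let $\psi$ be the time-one map of the divergence-free field
$$
Y=(\partial_2\chi)\,\partial_1-(\partial_1\chi)\,\partial_2,\qquad \chi=\varrho^2\,c(x)\,h(x^2/\varrho).
$$
As $\varrho\to0$ at fixed $\varepsilon$, we have $Y=O(\varrho)$, while its second component is $O(\varrho^2)$. Moreover, $\mathrm DY=c\,h''E+O(\varrho)$. Both $x$ and $x^2/\varrho$ thus change by $O(\varrho)$ along a trajectory, and
$$
\mathrm D\psi=1+c\,h''E+O(\varrho).
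$$
Therefore $\psi^*g=g'+O(\varrho)$ outside a set of measure $O(\varepsilon)$. On that set, the logarithm of $g'^{-1}\psi^*g$ is $O(\log(1/\varepsilon))$. Sending $\varrho\to0$ bounds the distance by $C\sqrt\varepsilon\log(1/\varepsilon)$, and the claim follows as $\varepsilon\to0$.

#### Metric-dilaton systems

The path $e^{-2r\phi/n}g$, with $r\in[0,1]$, has length $\|\phi\|/\sqrt n$ and ends at a metric with volume form $\mu$. Conversely, $\|\phi\|$ is invariant under the allowed diffeomorphisms, and it changes by at most $\sqrt n$ times the length of a path. Hence
$$
\big|\sqrt n\,\Delta_\mu(s)-\|\phi_s\|\big|\le\|\phi_0\| .
\tag{5.4}
$$

It remains to replace $\langle\phi\rangle$ by $\|\phi\|$ in Theorem 1. Let $\tau\le t/2$ and $s=t-\tau$. By (4.1), case (A) applies, so (3.7) holds. By (2.5),
$$
\|\nabla\phi_s\|^2=\mathcal F-\langle R\rangle\le \frac n{2\tau}.
$$
The Dirichlet energy of a solution of the heat equation decreases, by (3.1). Thus
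$$
\|P_{s,t}\phi_s\|^2\ge\|\phi_s\|^2-2\tau\|\nabla\phi_s\|^2\ge\|\phi_s\|^2-n .
$$
For $z,\ell\ge-\beta$ we have $0\le z+\beta\le(z-\ell)_++\ell+\beta$. Using (5.1), (3.7) and monotonicity in $\ell$, we obtain
$$
\big\|(P_{s,t}\phi_s-\ell)_+\big\|\ge\|\phi_t\|-\max\{\ell,-\beta\}-2\beta-\frac n2-\sqrt n .
$$

Set $\beta'=2\beta+n/2+5\sqrt n$. If $\|\phi_t\|\ge\beta'$, the criterion (3.10) is met whenever $\ell\le\|\phi_t\|-\beta'$. Choosing $\tau$ as in section 3.5, we find
$$
m_k^2(t)\le\max\Big\{\frac{8n}t,\ Ck^{2/n}e^{-2\|\phi_t\|/n}\Big\}.
$$
If $\|\phi_t\|<\beta'$, the same bound follows directly from (3.11) and (5.1).

Finally, (2.12) and (4.3) give $\|\phi_t\|\le\frac n2\log t+C$ for $t\ge1$. The first term in the maximum is therefore absorbed by the second. With (5.4), this proves
$$
m_k\le Ck^{1/n}e^{-\Delta_\mu/\sqrt n}.
\tag{5.5}
$$

### 5.4 Theorem statement

**Theorem 3.** *Let $\mathcal M$ be a closed connected manifold of dimension $n\ge2$. The following bounds hold for all $k\ge1$ and $s\ge1$.*

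1. *Every Ricci flow on $\mathcal M\times[0,\infty)$ satisfies*
$$
\sqrt{\lambda_k(s)}\le Ck^{1/n}e^{-\Delta_g(s)/\sqrt n}.
$$

2. *Every Perelman's combined flow on $\mathcal M\times[0,\infty)$ satisfies*
$$
m_k(s)\le Ck^{1/n}e^{-\Delta_\mu(s)/\sqrt n}.
$$

3. *If $n\ge3$, the Yamabe invariant of $\mathcal M$ is negative and $\phi$ is a limit dilaton, then $L$ and $\Delta_{\mathcal F}$ diverge and the three bounds (5.2) hold.*

Negative Einstein metrics, as in section 4.3 with $U=0$, show that all the exponents are optimal.

# Part III. Conclusions

## 6 Conclusive summary

The link between the supplementary energy-momentum tensor and a light tower was previously based on an ansatz in a homogeneous example. We have proved such a link for inhomogeneous flows in any dimension, with fluxes and potentials, and we have identified the tower as the spin-two Kaluza–Klein spectrum. For flows without matter that exist for all times, infinite geodesic distance always brings down this tower at the rate $1/\sqrt n$ or faster. The entropy distance requires a further condition, and a negative Yamabe invariant provides one.

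### 6.1 Outlook

Several limits of these results should be kept in mind.

- The flowing manifold is closed and Riemannian. Shrinking solutions with $\mathcal F>0$, such as the three-dimensional de Sitter example of [5], are not covered by Theorems 2 and 3.
- For a non-linear potential, the existence of a smooth solution is assumed.
- We have shown that $\hat T$ controls the masses. We have not shown that the states of the tower source $\hat T$.
- The geodesic distances of section 5.3 do not detect changes of shape, since their infima allow highly curved paths. The length $L$ does detect them. Our bound (4.5) gives a tower whenever $L/\sqrt{\log s}\to\infty$, and we do not know whether a slower divergence of $L$ can occur without one.
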